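# De-singularization with arbitrary momentum waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We add an arbitrary finite superposition of original and supercharged superstratum modes to the maximally rotating D1-D5 solution, and solve the supergravity equations in closed form. In the decoupling limit the geometry is smooth and has no closed timelike curves, for all amplitudes. When the circle is large enough it extends to asymptotically flat space, where it is globally hyperbolic and geodesically complete.

## 1. Introduction

Maldacena and Maoz [1], and independently Balasubramanian et al. [2], showed that the D1-D5 geometry with maximal angular momentum is smooth. This was extended to general two-charge states [3] and to spectral flows of the original solution [4]. Superstrata [5,6] add momentum waves to the same solution. The waves carry three mode numbers $(k,m,n)$ and come in two kinds, original and supercharged [7].

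The generic superstratum is expected to depend on two holomorphic functions of three variables [8,9], but to our knowledge it has not been constructed. The known solutions have a single mode or a few special modes, or depend on functions of one variable [5–10]. Flat extensions are known for single modes [6,7] and for the $(1,m,n)$ family [11].

The difficulty is that two modes interact at both the sum and the difference of their frequencies. The sum was treated in [8]. The difference has been treated only case by case [12], and so has the absence of closed timelike curves (see section 2.4 of [9]).

In this paper we solve both problems. Let $G$ and $\tilde G$ be any polynomials of degree at most $d$ in three variables $\xi,\chi,\eta$, with $G(\xi,0,0)=0$. Their coefficients are the amplitudes of the original and supercharged modes. They determine a vector $f$ in a Hilbert space, and we fix the supertube radius $a$ by

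$$Q_1Q_5=a^2R_y^2\,(1+\|f\|^2).\tag{1.1}$$

We prove the following.

**(i)** *For every $G,\tilde G$ there is an explicit smooth BPS solution on $\mathbb R\times\mathbb R^2\times S^3$ that carries these modes. It is asymptotic to $AdS_3\times S^3$ and has a global time function.*

**(ii)** *There is a constant $C_d$, depending only on $d$, such that for $R_y^2\ge C_dQ_1$ the solution has an explicit smooth extension asymptotic to $\mathbb R^{1,4}\times S^1$. The extension is horizonless, globally hyperbolic and geodesically complete.*

The condition in (ii) does not involve the amplitudes, so it allows arbitrarily small $a$, which is the regime of deep throats. For $f=0$ we recover [1].

In section 2 we rewrite the BPS equations so that smoothness is manifest. In section 3 we solve them, and in section 4 we study causality. In section 5 we attach the flat region. Section 6 contains examples.

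We take the complex coordinates from [9] and the treatment of sum frequencies from [8,9]. Our treatment of difference frequencies is modeled on the Sarason function of a complete Pick space, whose real part majorizes the squared modulus of a given function [13].

## 2. Some facts about the BPS equations

We use six-dimensional supergravity with two tensor multiplets [14]. We measure lengths on the base in units of $a$ and the null coordinates $u,v$ in units of $R_y/\sqrt2$. We also multiply the functions $Z_I$ by $\varepsilon=\sqrt2a/R_y$, so that the charges become $q_I=\sqrt2Q_I/(aR_y)$. Up to a constant factor the metric is

$$ds^2=-\frac{2}{\sqrt{\mathcal P}}(dv+\beta)(du+\varpi)+\sqrt{\mathcal P}\,ds_4^2,\qquad \varpi=\omega+\tfrac12\mathcal F(dv+\beta),$$

$$ds_4^2=\Sigma\Big(\frac{dr^2}{r^2+1}+d\theta^2\Big)+(r^2+1)\sin^2\!\theta\,d\varphi_1^2+r^2\cos^2\!\theta\,d\varphi_2^2 .$$

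Here $\Sigma=r^2+\cos^2\theta$ and $\beta=(\sin^2\theta\,d\varphi_1-\cos^2\theta\,d\varphi_2)/\Sigma$. The coordinate $v$ has period $2\pi$ at fixed $t=u+v$.

We write $\mathcal P=Z_1Z_2-Z_4^2=Z\cdot Z$. Each $Z$ has a partner $\Theta$, a self-dual two-form on the base. Let $\mathcal D=d_4-\beta\wedge\partial_v$, and let an overdot denote $\partial_v$. The BPS equations, (2.7) and (2.8) of [6], are

$$d\mathcal G=0,\qquad \mathcal G=-*_4\mathcal DZ+(dv+\beta)\wedge\Theta,\tag{2.1}$$

$$(d\varpi)^+=Z\cdot\Theta,\qquad -{\rm div}_4\,(i_{\partial_v}d\varpi)=\ddot{\mathcal P}-\dot Z\cdot\dot Z-\tfrac12*_4(\Theta\cdot\Theta).\tag{2.2}$$

The superscript $+$ means the self-dual part of the restriction to $\ker(dv+\beta)$, and ${\rm div}_4$ is built from $\mathcal D$. Our star has $*dx^1=dx^{234}$, which on one-forms is opposite to that of [6]. The three-form fields are $\mathcal G-d[(Z/\mathcal P)(du+\varpi)\wedge(dv+\beta)]$.

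These variables are singular at $\Sigma=0$, so we change them. Define

$$\xi=\frac{re^{iv}}{\sqrt{r^2+1}},\quad \rho=1-|\xi|^2,\quad (n_1,n_2)=(\sin\theta\,e^{i\varphi_1},\cos\theta\,e^{i(v-\varphi_2)}),\quad(\chi,\eta)=\sqrt\rho\,(n_1,n_2).$$

A slice of constant $t$ is the disk $|\xi|<1$ times $S^3$. It has the smooth coframe

$$\sigma=\Sigma(dv+\beta)={\rm Im}(\bar\xi d\xi/\rho+\bar n\,dn),\qquad e^1=d\xi/\rho,\qquad e^2=n_1dn_2-n_2dn_1 .$$

Put $g=|e^1|^2+|e^2|^2$ and $\kappa,\tilde\kappa=\frac i2(e^1\wedge\bar e^1\pm e^2\wedge\bar e^2)$. Then $g$ is the metric of $H^2\times S^2$ and $d\sigma=2\kappa$. The vector dual to $\sigma$ is $T=\partial_{\varphi_1}-\partial_{\varphi_2}$.

We call $\ker\sigma$ horizontal and write $d_b$ for the horizontal part of $d$. The operations $*$, ${\rm div}$, $\Delta$ and $\langle\,,\rangle$ refer to $g$, which we also use to identify horizontal vectors with one-forms. We define $J$ by $Je^i=-ie^i$, so that $*c=Jc\wedge\kappa$ on one-forms.

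Let $\Sigma'=r^2+\sin^2\theta$, $j=\frac12Jd\log\Sigma$ and $\nu=j-\frac12|j|^2\sigma$. Direct differentiation gives

$$\begin{gathered}\partial_v=\Sigma(T+j),\qquad ds_4^2=\Sigma(g-2\sigma\nu),\qquad |j|^2=\Sigma'/\Sigma,\qquad \Delta\Sigma'=8\Sigma,\\ dj+2j\wedge Jj=2|j|^2\kappa+2\tilde\kappa,\qquad d\Sigma'=-2\Sigma\,i_j\tilde\kappa .\end{gathered}\tag{2.3}$$

In particular $\Sigma\nu$ is smooth. Since $(j\wedge Jj)^+=\frac12|j|^2\kappa$, we also have $(d\nu)^+=0$. Our new variables are

$$\hat Z=\Sigma Z,\qquad P=\hat Z\cdot\hat Z,\qquad\hat\Theta=\Theta/\Sigma+2(d_b\hat Z\wedge j)^+,\qquad\alpha=\varpi-dv+P\nu ,$$

with $\hat\Theta$ regarded as a horizontal form. Using $*_4\mathcal DZ=*c-\sigma\wedge*(c\wedge j)$, where $c=d_b\hat Z+2\hat ZJj$, we find

$$\begin{gathered}ds^2=-\frac2{\sqrt P}\,\sigma(dt+\alpha)+\sqrt P\,g,\\ \hat{\mathcal G}\equiv\mathcal G-d(\hat Z\sigma\wedge j)=-*d_b\hat Z+\sigma\wedge(\hat\Theta+2\hat Z\tilde\kappa).\end{gathered}\tag{2.4}$$

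The three-form fields become $\hat{\mathcal G}-d[(\hat Z/P)(dt+\alpha)\wedge\sigma]$. So *the solution is smooth whenever $\hat Z,\hat\Theta,\alpha$ are smooth and $P>0$.*

The BPS equations become

$$\Delta\hat Z=2\langle\kappa,\hat\Theta\rangle,\qquad d_b\hat\Theta+2d_b\hat Z\wedge\tilde\kappa+*d_bT\hat Z=0,\tag{2.5}$$

$$(d\alpha)^+=\hat Z\cdot\hat\Theta,\tag{2.6}$$

$$\mathcal E(\alpha)\equiv-{\rm div}(i_Td\alpha)+2\langle\tilde\kappa,d\alpha\rangle=4P+T^2P-T\hat Z\cdot T\hat Z-\tfrac12*(\hat\Theta\cdot\hat\Theta).\tag{2.7}$$

Equation (2.5) is $d\hat{\mathcal G}=0$, and (2.6) follows from $(d\nu)^+=0$.

To derive (2.7), let $F$ be the horizontal part of $d\alpha$. We have ${\rm div}_4(\Sigma c)={\rm div}\,c-2\langle Jj,c\rangle$ for any one-form $c$, together with

$${\rm div}(i_jF)=-\langle dj,F\rangle+*(j\wedge d_b*F),\qquad d_bF=-2\kappa\wedge i_Td\alpha,\qquad i_{\partial_v}d(P\nu)=\dot P\nu-\tfrac12d(P\Sigma').$$

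With (2.3), these turn the left side of the second equation in (2.2) into

$$\mathcal E(\alpha)+2|j|^2\langle\kappa,F^+\rangle-2*(j\wedge d_bF^+)+j(T+j)P-\tfrac12|j|^2\Delta P-\langle d\Sigma',d_bP\rangle/\Sigma-4P .$$

The right side is $(T+j)^2P-((T+j)\hat Z)^2-\frac12|\hat\Theta-2(d_b\hat Z\wedge j)^+|^2$, with squares taken in the dot product. Now insert (2.6) and $2|(d_b\hat Z\wedge j)^+|^2=|j|^2|d_b\hat Z|^2-(j\hat Z)^2$. The result differs from (2.7) by

$$\hat Z\cdot\Big[|j|^2\big(2\langle\kappa,\hat\Theta\rangle-\Delta\hat Z\big)-2*\big(j\wedge(d_b\hat\Theta+2d_b\hat Z\wedge\tilde\kappa+*d_bT\hat Z)\big)\Big],$$

which vanishes by (2.5).

We will need components. Let $N$ be $-i$ times the Lie derivative along $T$. The covariant derivatives along $e^1,\bar e^1,e^2$ are

$$A=\rho\partial_\xi-\tfrac s2\bar\xi,\qquad\bar A=\rho\partial_{\bar\xi}+\tfrac s2\xi,\qquad B=\bar n_1\partial_{n_2}-\bar n_2\partial_{n_1},$$

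and $\bar B$ is the conjugate of $B$. The weight $s$ of a component is the $N$-charge of the form, increased by 2 for a coefficient of $e^1$. For $\alpha=\alpha_0\sigma+(ip_1e^1+ip_2e^2+{\rm c.c.})$ we have

$$\begin{aligned}(d\alpha)^+&=2\big[\alpha_0-{\rm Re}(\bar Ap_1+\bar Bp_2)\big]\kappa+\big[i(Ap_2-Bp_1)e^1\wedge e^2+{\rm c.c.}\big],\\ \mathcal E(\alpha)&=\Delta\alpha_0+4T\,{\rm Im}(\bar Ap_1+\bar Bp_2)-8\,{\rm Re}(\bar Ap_1-\bar Bp_2),\end{aligned}\tag{2.8}$$

with $\Delta=2(A\bar A+\bar AA+B\bar B+\bar BB)$.

The decoupled solution of [1] has $P=2$ and $\varpi=\omega_0\equiv(\sin^2\theta\,d\varphi_1+\cos^2\theta\,d\varphi_2)/\Sigma$. Its one-form $\alpha_*$ has components $\alpha_0=-1$, $p_1=-\bar\xi$, $p_2=0$.

Call $(G,\Gamma)$ a *holomorphic pair* if

$$\bar AG=\bar BG=0,\qquad\bar A\Gamma=-BG,\qquad\bar B\Gamma=-AG.\tag{2.9}$$

Then $\bar AAG=\bar BBG=-NG$, and

$$\hat Z=G,\qquad\hat\Theta=-(NG)\kappa-i\Gamma\,e^1\wedge e^2$$

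solves (2.5). The polynomials of the introduction define the pair with

$$\Gamma=ABN^{-1}G+\rho^2\tilde G.\tag{2.10}$$

The monomial $\chi^{k-m}\eta^m\xi^n$ in $G$ is the original mode $(k,m,n)$. The monomials in $\tilde G$ give the supercharged modes, which have $Z=0$. Note that $(G^2,2G\Gamma)$ is again a holomorphic pair.

## 3. The general wave on $AdS_3\times S^3$

We first encode $G,\tilde G$ in a vector. Take commuting variables $\zeta,\lambda,\mu$ and anticommuting variables $\vartheta_1,\vartheta_2$. For a power series $F(\zeta)$ put

$$\mathsf x[F]=\lambda F,\qquad\mathsf w[F]=\mu F+F'\,\vartheta_1\vartheta_2/\lambda .$$

Consider the algebra generated by 1 and the *letters*

$$b_i\in\{\mathsf x[\zeta^m],\ \mathsf w[\zeta^m],\ \sqrt{m+1}\,\vartheta_a\zeta^m\},\qquad m\ge0,\quad a=1,2.$$

The letters are modeled on the left-moving multiplet of a strand of length one.

Our vectors are the linear functionals $U$ on this algebra that vanish on all but finitely many words. The algebra acts on them by $(bU)(c)=U(cb)$. We define $\langle U,U'\rangle=\sum\overline{U(c)}\,U'(c)$, summed over all words $c$ including the empty one. Separating the last letter of each word gives

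$$\langle U,U'\rangle=\overline{U(1)}\,U'(1)+\sum_i\langle b_iU,b_iU'\rangle.\tag{3.1}$$

Next we adapt the letters to a point of space. With $S=(\zeta-\bar\xi)/(1-\xi\zeta)$ and $F_n=S^n/(1-\xi\zeta)$, define

$$x_n=\chi\,\mathsf x[F_n]+\eta\,\mathsf w[F_n],\quad w_n=\bar\chi\,\mathsf w[F_n]-\bar\eta\,\mathsf x[F_n],\quad\psi^a_n=\frac{\rho\,\vartheta_aS^n}{(1-\xi\zeta)^2},\quad y_n=\frac{\rho^2\vartheta_1\vartheta_2S^n}{(1-\xi\zeta)^4}.$$

The functions $\sqrt\rho F_n$ are an orthonormal basis of the Hardy space of the disk. The functions $\sqrt{n+1}\,\rho S^n/(1-\xi\zeta)^2$ are an orthonormal basis of the Bergman space. So (3.1) also holds with the letters $x_n,w_n,\sqrt{n+1}\,\psi_n^a$, and we use it in that form.

From $S'=\rho/(1-\xi\zeta)^2$ we obtain

$$x_nx_m=x_0x_{n+m},\quad w_nw_m=w_0w_{n+m},\quad x_nw_m=x_0w_{n+m}-ny_{n+m-1},\quad\psi^1_n\psi^2_m=y_{n+m}.\tag{3.2}$$

A product of $x_n$ or $w_n$ with $\psi_m$ or $y_m$ depends only on $n+m$.

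The elements $x_n,w_n,\psi_n,y_n$ have weights $2n+1,\,2n+1,\,2n+2,\,2n+4$. The operator $A$ raises $n$ by one, with coefficients $n+1,\,n+1,\,n+2,\,n+4$ respectively. The operator $\bar A$ lowers $n$ with coefficient $-n$. The only nonzero derivatives along the sphere are $Bx_n=w_n$ and $\bar Bw_n=-x_n$.

Let $f$ be a vector that vanishes on 1 and on odd elements. Put

$$R=(1-x_0)^{-1},\qquad M=R-1,\qquad w=w_0,\qquad h=Rf,$$

$$X_n=x_nh,\qquad W_n=w_nh,\qquad\Psi_n=\psi_nh,\qquad Y_n=Ry_nh,\qquad\tilde h=R(W_1+2Y_0).$$

The series for $R$ terminates on any vector. The index $a$ is summed in every expression quadratic in $\Psi$. The rules above give $Ah=RX_1$, $Bh=RW_0$, $Nh=Mh$, and the following table.

| | $A$ | $\bar A$ | $B$ | $\bar B$ |
|---|---|---|---|---|
| $X_n$ | $(n+R)X_{n+1}$ | $-nX_{n-1}$ | $RW_n-nY_{n-1}$ | $0$ |
| $W_n$ | $(n+R)W_{n+1}-Y_n$ | $-nW_{n-1}$ | $RwW_n$ | $-X_n$ |
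| $\Psi_n$ | $(n+1+R)\Psi_{n+1}$ | $-n\Psi_{n-1}$ | $Rw\Psi_n$ | $0$ |
| $Y_n$ | $(n+2+2R)Y_{n+1}$ | $-nY_{n-1}$ | $2RwY_n$ | $0$ |

Thus $(h,\tilde h)$ obeys (2.9), and we obtain two holomorphic pairs,

$$(G,\Gamma)=(h(1),\tilde h(1)),\qquad(L,\Gamma_L)=(2\langle f,h-f\rangle,\,2\langle f,\tilde h\rangle).$$

Expanding $R$ and comparing with (2.10) gives

$$G=\sum_{k\ge1}f(x_0^k),\qquad\rho^2\tilde G=\sum_{k\ge2}(k^2-1)\,f(x_0^{k-2}y_0).\tag{3.3}$$

At $\vartheta=0$ the Taylor coefficients of $x_0^k$ in $\xi,\chi,\eta$ are nonzero multiples of the monomials $\lambda^{k-m}\mu^m\zeta^n$. Those of $\rho^{-2}x_0^{k-2}y_0$ are nonzero multiples of the monomials $\vartheta_1\vartheta_2\lambda^{k-2-m}\mu^m\zeta^n$. By (3.2), these coefficients and 1 form a basis of the even part of the algebra. So any polynomials $G,\tilde G$ as in the introduction come from exactly one $f$.

We can now state the solution. We take

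$$\begin{gathered}\hat Z_4=G+\bar G,\qquad\hat Z_2=q_5,\qquad\hat Z_1=q_1+H+\bar H,\\ q_5\,(H,\Gamma_H)=(G^2+L,\ 2G\Gamma+\Gamma_L),\end{gathered}\tag{3.4}$$

with the corresponding forms $\hat\Theta$. Equation (1.1) reads $q_1q_5=2+2\|f\|^2$. We take $\alpha=\alpha_*+\alpha_f$, where $\alpha_f=-E\sigma+(ip_1e^1+ip_2e^2+{\rm c.c.})$ and

$$\begin{aligned}E&=\sum\Big[\|X_n\|^2+\|W_{n+1}+Y_n\|^2+{\rm Re}\langle\Psi_n,(n+R)\Psi_n\rangle\Big],\\ p_1&=\sum\Big[\langle X_n,X_{n+1}\rangle+\langle W_n,W_{n+1}+Y_n\rangle+\langle\Psi_n,(n+1+\tfrac12R)\Psi_{n+1}\rangle\Big],\\ p_2&=\langle X_0,W_0\rangle+\sum\Big[-\langle X_{n+1},Y_n\rangle+\tfrac12\langle\Psi_n,Rw\Psi_n\rangle\Big].\end{aligned}\tag{3.5}$$

Unlabeled sums run over $n\ge0$. Only finitely many Taylor coefficients of $S^n$ contribute, so the sums converge geometrically, with all derivatives, on compact sets. Parseval's identity converts them into finite sums. This shows that $E,p_1,p_2$ are polynomials in $\xi,\chi,\eta$ and their conjugates, so $\alpha$ is smooth.

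Let us verify the equations. Inside sums we abbreviate

$$X=X_{n+1},\qquad W=W_{n+1},\qquad Y=Y_n,\qquad\Psi=\Psi_n .$$

For functions $\phi,\phi'$ of $x_0$ define

$$\Xi(\phi,\phi')=\sum\big[\langle\phi X,\phi'X\rangle+\langle\phi W_n,\phi'W_n\rangle+(n+1)\langle\phi\Psi,\phi'\Psi\rangle\big],\qquad\Xi=\Xi(1,1).$$

Apply (3.1) to $h$, $Mh$ and $R\Psi_0$, and use $h=f+X_0$ and $Mh=RX_0$. This gives

$$P=2+2\|f\|^2+L+\bar L-2|G|^2=2+2\Xi,\tag{3.6}$$

$$\bar GNG-\tfrac12NL=\|X_0\|^2-\Xi(1,M),\tag{3.7}$$

$$|NG|^2=\|X_0\|^2+2{\rm Re}\langle X_0,MX_0\rangle-\Xi(M,M),\tag{3.8}$$

$$\langle\phi R\Psi_0,R\Psi_0\rangle=\sum\big[\langle\phi M\Psi,M\Psi\rangle+\langle\phi Rw\Psi,Rw\Psi\rangle+2(n+1)\langle\phi Y,Y\rangle\big].\tag{3.9}$$

By (3.6) we have $P\ge2$, so the fields are smooth. From (3.2) we also have

$$x_n\tilde h=MW+(2M-n)Y,\qquad w_n\tilde h=Rw(W+2Y),\qquad\psi_n\tilde h=Rw\Psi_{n+1}.\tag{3.10}$$

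With (3.4), the sum-frequency terms cancel in (2.6) and (2.7). After subtracting the background, three equations remain:

$$Ap_2-Bp_1=\bar G\Gamma-\tfrac12\Gamma_L,\tag{3.11}$$

$$-E={\rm Re}\big(\bar Ap_1+\bar Bp_2+\bar GNG-\tfrac12NL\big),\tag{3.12}$$

$$\mathcal E(\alpha_f)=8\Xi+2T^2\Xi+4|NG|^2+4|\Gamma|^2.\tag{3.13}$$

We check them with the table and the rule $A\langle U,U'\rangle=\langle\bar AU,U'\rangle+\langle U,AU'\rangle$, together with its analogues for $\bar A,B,\bar B$.

*Equation (3.11).* The terms of $p_1,p_2$ with a factor $\frac12$ are $A$ and $B$ acting on $\frac12\sum\|\Psi\|^2$, so they drop out. The other terms give

$$Ap_2=\langle X_0,\tilde h\rangle-2\sum\langle X_n,RY\rangle,$$

$$Bp_1=\sum\big[\langle X_n,MW-(n+2)Y\rangle+\langle W_n,Rw(W+2Y)\rangle+(n+1)\langle\Psi_n,Rw\Psi_{n+1}\rangle\big].$$

By (3.10) the difference is $\langle X_0,\tilde h\rangle-\sum_i\langle b_ih,b_i\tilde h\rangle$. By (3.1) this equals $\bar G\Gamma-\langle f,\tilde h\rangle$, as required.

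*Equation (3.12).* Using (3.9) with $\phi=1$, we find

$$\bar Ap_1=-\|X_0\|^2-\Xi+\sum\big[\langle MX,X\rangle+\langle MW-Y,W+Y\rangle+(n+\tfrac12)\langle M\Psi,\Psi\rangle-\tfrac12\|Rw\Psi\|^2-(n+1)\|Y\|^2\big],$$

$$\bar Bp_2=\langle RW_0,W_0\rangle-\|X_0\|^2+\sum\big[\langle(n+1)Y-RW,Y\rangle+\tfrac12\|Rw\Psi\|^2-\tfrac12\langle\Psi,M\Psi\rangle\big].$$

Their sum is $\Xi(M,1)-\|X_0\|^2-E$. Together with (3.7) this proves (3.12).

*Equation (3.13).* Since $T\Xi=2\,{\rm Im}\,\Xi(M,1)$, the same sum shows that the terms with $T$ in (2.8) and (3.13) agree. For the rest of this section real parts are understood. The difference $\bar Ap_1-\bar Bp_2$ reduces (3.13) to

$$\begin{aligned}\tfrac14\Delta E+|NG|^2+|\Gamma|^2={}&-2\Xi(M,1)+2\|W_0\|^2+4\langle W_0,MW_0\rangle\\&+\sum\big[(4n+6)\|Y\|^2-4\langle MW,Y\rangle+2\|Rw\Psi\|^2\big].\end{aligned}\tag{3.14}$$

Applying the table twice and shifting $n$, we obtain

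$$\begin{aligned}\tfrac14\Delta\sum\|X_n\|^2={}&\|RW_0\|^2-\|X_0\|^2-2\langle X_0,MX_0\rangle\\&+\sum\big[\|MX\|^2-2\langle X,MX\rangle-\|X\|^2+\|RW-(n+1)Y\|^2\big],\\ \tfrac14\Delta\sum\|W\|^2={}&\|W_0\|^2-\|RW_1-Y_0\|^2+\sum\big[\|MW\|^2-4\langle W,MW\rangle-\|W\|^2\\&+\|X\|^2+\|RwW\|^2+2\langle(n+1-M)W,Y\rangle+\|Y\|^2\big],\\ \tfrac14\Delta\sum2\langle W,Y\rangle={}&-2\langle RW_1-Y_0,(1+2R)Y_0\rangle\\&+\sum\big[4\langle MW,MY\rangle+4\langle RwW,RwY\rangle+2\langle Y,(n+1-2R)Y\rangle\big],\\ \tfrac14\Delta\sum\|Y\|^2={}&-\|(1+2R)Y_0\|^2+\sum\big[4\|RY\|^2+2\|Y\|^2+4\|RwY\|^2\big],\\ \tfrac14\Delta\sum(n+1)\|\Psi\|^2={}&\sum\big[n\|M\Psi\|^2-2(n+1)\langle\Psi,M\Psi\rangle+(n+1)\|Rw\Psi\|^2\big],\\ \tfrac14\Delta\sum\langle M\Psi,\Psi\rangle={}&\sum\big[\|M\Psi\|^2+\|Rw\Psi\|^2-4(n+1)\langle MY,Y\rangle\big].\end{aligned}$$

In the last identity we used (3.9) with $\phi=M$.

The left sides add up to $\frac14\Delta E$. On the right, the three boundary terms containing $Y_0$ combine into $-\|\tilde h\|^2$. Collecting the squares of the vectors (3.10), the total is the right side of (3.14) plus

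$$\Big[\Xi(M,M)-\|X_0\|^2-2\langle X_0,MX_0\rangle\Big]+\Big[\sum_i\|b_i\tilde h\|^2-\|\tilde h\|^2\Big].$$

These brackets equal $-|NG|^2$ and $-|\Gamma|^2$, by (3.8) and (3.1). This proves (3.14), so all the BPS equations hold.

## 4. Causality and the behavior at infinity

Let $V$ be a horizontal vector. By (2.4), the vector $T+V$ has squared norm $2\mathcal L/\sqrt P$, where

$$\mathcal L(V)=\tfrac12P|V|^2-\alpha(T+V).$$

Horizontal vectors are spacelike. So if $\mathcal L>0$ for all $V$, the slices of constant $t$ are spacelike and $t$ is a time function.

The function $\mathcal L$ is linear in $(P,\alpha)$, and we split it as $\mathcal L_*+\mathcal L_f$. In terms of $\bar c_i=ie^i(V)$,

$$\mathcal L_*=|c_1+\bar\xi|^2+|c_2|^2+\rho,\qquad\mathcal L_f=\Xi\,(|c_1|^2+|c_2|^2)+E-2{\rm Re}(\bar c_1p_1+\bar c_2p_2).$$

Expanding the squares below and using (3.9) with $\phi=1$, one checks that

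$$\begin{aligned}\mathcal L_f=\mathcal K+\sum\Big[&\|W_{n+1}+Y_n-c_1W_n+c_2X_{n+1}\|^2+\|X_n-\bar c_1X_{n+1}-\bar c_2W_n\|^2\\&+\tfrac12\|R\Psi_{n+1}-c_1\Psi_n\|^2+\tfrac12\|(Rw-c_2)\Psi_n\|^2\\&+(n+1)\|Y_n\|^2+(n+\tfrac12)|c_2|^2\|\Psi_n\|^2\Big],\end{aligned}\tag{4.1}$$

where

$$\mathcal K=\sum\Big[(n+1)\|\Psi_{n+1}-c_1\Psi_n\|^2+\tfrac12(1-|c_1|^2)\|\Psi_n\|^2\Big].$$

The inequality $2|\langle\Psi_n,\Psi_{n+1}\rangle|\le\|\Psi_n\|^2+\|\Psi_{n+1}\|^2$ gives $\mathcal K\ge(1-|c_1|)^2\sum(n+\frac12)\|\Psi_n\|^2$. Hence $\mathcal L_f\ge0$ and $\mathcal L\ge\rho>0$. There are no closed causal curves, whatever the amplitudes.

The same formula controls the asymptotics. Write $\omega=\omega_0+\omega_f$. The definition of $\alpha$ gives, for horizontal $U$,

$$\mathcal L_f(j+U)=\Xi|U|^2-\omega_f(U)-\frac{\mathcal F}{2\Sigma}.\tag{4.2}$$

At large $r$ we have $\rho\sim r^{-2}$, and $V=j$ corresponds to $c_1=-\bar\xi+O(\rho)$, $c_2=O(\rho)$. Since $S+\bar\xi=\rho\zeta/(1-\xi\zeta)$, Parseval's identity shows that

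$$\sum\|X_{n+1}+\bar\xi X_n\|^2,\quad\sum\|W_{n+1}+\bar\xi W_n\|^2,\quad\sum(n+1)\|\Psi_{n+1}+\bar\xi\Psi_n\|^2,\quad\sum(n+1)\|Y_n\|^2$$

are all $O(\rho^2)$. It also gives $\Xi=O(1)$ and $\sum\|\Psi_n\|^2=O(\rho)$, while $M$ and $w$ are $O(\sqrt\rho)$. So every sum in (4.1) is $O(\rho^2)$ at $V=j$, and (4.2) gives $\mathcal F=O(r^{-2})$.

Positivity of (4.2) for all $U$ then gives $|\omega_f|=O(\rho)$ in the norm $g$, which is $O(r^{-3})$ in the flat norm. Together with $P\to q_1q_5$, these are the usual $AdS_3\times S^3$ falloffs. All the fields have convergent expansions in $1/r$ and finite Fourier series in $v$, so the estimates can be differentiated. This proves (i).

## 5. Non-singular waves in asymptotically flat space

We now add the constant $\varepsilon$ to $Z_1$ and $Z_2$. Decompose the holomorphic pairs into modes with $N=k\ge1$ and $-i\partial_v=l\ge0$, and replace the last equation of (3.4) by

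$$\Big(q_5+\frac{\varepsilon l}k\Big)(H,\Gamma_H)_{kl}=(G^2+L,\ 2G\Gamma+\Gamma_L)_{kl}.\tag{5.1}$$

For a single mode this correction was found in [6].

Let $(Z,\Theta)$ be the unhatted fields of one mode of $(H,\Gamma_H)$. They enter the sources in (2.2) multiplied by

$$Z_2=\frac{q_5+\varepsilon l/k}{\Sigma}+\varepsilon\Big(1-\frac l{k\Sigma}\Big).$$

The first term reproduces the sources of section 3. For the second we add $\varepsilon(\varpi_{kl}+{\rm c.c.})$ to $\varpi$, where

$$\varpi_{kl}=\frac1{2ik}\big(i_T\Theta-\dot Z\,T^\flat\big)\tag{5.2}$$

and $T^\flat$ is the one-form dual to $T$ in $ds_4^2$.

To check this, note that $dT^\flat$ is anti-self-dual and that $\mathcal D\Theta=-*_4\mathcal D\dot Z$ by (2.1). Also $i_T\mathcal D+\mathcal Di_T=i(k-l/\Sigma)$ on this mode. Therefore

$$2ik\,\mathcal D\varpi_{kl}=i(k-l/\Sigma)\Theta+(*_4-1)(\mathcal D\dot Z\wedge T^\flat)-\dot Z\,dT^\flat,\qquad 2ik\,{\rm div}_4\varpi_{kl}=-2\,i_T\mathcal D\dot Z .$$

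It follows that

$$(\mathcal D\varpi_{kl})^+=\tfrac12\Big(1-\frac l{k\Sigma}\Big)\Theta,\qquad-{\rm div}_4\dot\varpi_{kl}=\Big(1-\frac l{k\Sigma}\Big)\ddot Z,$$

which are the required sources.

Next we pass to the hatted variables. On horizontal vectors $i_T\Theta=-i_j\Theta$ and $T^\flat=-\Sigma j$. Moreover $\Sigma\,jH=i(l-k\Sigma)H$ for this mode. These relations give $\varpi_{kl}=\gamma_{kl}+\frac lkH_{kl}\,\nu$, where, omitting the mode labels,

$$\gamma=\frac i{2k}\Big[(kH\,A\Sigma+\Sigma'AH-\Gamma_H\bar B\Sigma)\,e^1+(kH\,B\Sigma+\Sigma'BH+\Gamma_H\bar A\Sigma)\,e^2\Big].\tag{5.3}$$

The singular term proportional to $\nu$ cancels against the change in $P\nu$ produced by (5.1). With $\Lambda=\varepsilon^2\Sigma+\varepsilon(q_1+q_5+H+\bar H)$, the full solution is

$$\begin{aligned}P&=2+2\Xi+\Lambda\Sigma+\delta P,\qquad\delta P=-2\varepsilon\,{\rm Re}\sum_{k,l}\tfrac lkH_{kl},\\ \alpha&=\alpha_*+\alpha_f+\Lambda\Sigma\nu+2\varepsilon\,{\rm Re}\sum_{k,l}\gamma_{kl}.\end{aligned}\tag{5.4}$$

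Every term here is smooth.

At large $r$ we have $A\Sigma=\bar\xi/\rho$ and $\Sigma'=1/\rho+O(1)$. Up to terms of order $\rho^{1+k/2}$, we also have $AH=-k\bar\xi H$ and $\Gamma_H=-\bar\xi BH$. The leading terms of (5.3) therefore cancel, and $\gamma_{kl}=O(\rho^{k/2})$. So $\varpi_{kl}=O(r^{-k-1})$ in the flat norm. The metric approaches $\mathbb R^{1,4}\times S^1$ with corrections of order $r^{-2}$.

It remains to check positivity. From (5.4),

$$\mathcal L=\mathcal L_*+\mathcal L_f+\tfrac12\Lambda\Sigma|V-j|^2+\delta\mathcal L,\qquad\delta\mathcal L=-\varepsilon\,{\rm Re}\sum_{k,l}\Big[\tfrac lkH_{kl}|V|^2+2\gamma_{kl}(V)\Big].$$

Each bracket is bounded by a constant times $\mathcal L_*$. On compact sets this holds because $\mathcal L_*$ dominates a multiple of $1+|V|^2$. At large $r$, put $V=j+U$. The bracket becomes

$$\tfrac lkH_{kl}|U|^2+2\varpi_{kl}(U)=O(|U|^2+\sqrt\rho\,|U|),$$

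and $\mathcal L_*$ is comparable to $|U|^2+\rho$.

For given $d$, the vector $f$ lies in a fixed finite-dimensional space, and the right side of (5.1) is quadratic in $f$. So only finitely many modes occur in $(H,\Gamma_H)$, and their coefficients are bounded by a constant times $\|f\|^2/q_5\le q_1/2$. Since $\varepsilon q_1=2Q_1/R_y^2$, there is a constant $C_d$ such that

$$|\delta\mathcal L|\le\frac{C_dQ_1}{2R_y^2}\,\mathcal L_* .$$

Now assume $R_y^2\ge C_dQ_1$. Taking $V$ large gives $|\delta P|\le1$. Then

$$q_5(q_1+H+\bar H)=2+2\Xi+\delta P+\hat Z_4^2>0,$$

so $\Lambda>0$. We conclude that $P\ge1$ and $\mathcal L\ge\frac12\mathcal L_*>0$. The solution is smooth and $t$ is a time function.

The metric is independent of $t$ and asymptotically flat. Causal curves therefore have bounded speed, per unit $t$, in a complete metric on the slices. So the slices are Cauchy surfaces.

There is also no horizon. By (2.4), any curve with tangent $T+V$ lifts to a timelike curve if $t$ increases fast enough along it. Taking $V$ radial connects every point to the flat region, in both time directions.

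Finally we prove geodesic completeness. Let $\varsigma$ be a smooth positive multiple of $\sigma$ that equals $dv+\beta$ at large $r$. Let $K$ be its Reeb vector, defined by $\varsigma(K)=1$ and $i_Kd\varsigma=0$. Then $K$ preserves $\varsigma$ and equals $\partial_v$ at large $r$. Write

$$ds^2=-2\phi\,\varsigma\,(dt+\alpha')+g',$$

where $g'$ vanishes on $K$ and is positive on $\ker\sigma$. The metric $\varsigma^2+g'$ on the slices is complete. In this metric $\phi^{\pm1}$ and $\alpha'$ are bounded, and so are the Lie derivatives of $\phi,\alpha',g'$ along $K$.

Consider a geodesic with tangent $\mathsf v$, and put $\tau=(dt+\alpha')(\mathsf v)$. The energy $e=\phi\,\varsigma(\mathsf v)$ is conserved, and $g'(\mathsf v,\mathsf v)=2e\tau+{\rm const}$. The momentum along $K$ is $I=-\phi\tau-e\,\alpha'(K)$. Its derivative with respect to the affine parameter is

$$\tfrac12({\rm Lie}_K\,ds^2)(\mathsf v,\mathsf v)=O(1+|\tau|)=O(1+|I|).$$

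By Gronwall's inequality $\tau$, and hence all of $\mathsf v$, stays bounded on finite affine intervals. So every geodesic extends indefinitely. This proves (ii).

## 6. Examples and remarks

Take $\tilde G=0$ and $G=\sum b_{\bf k}\,\chi^{k-m}\eta^m\xi^n$, with ${\bf k}=(k,m,n)$. There are

$$\mathcal C_{\bf k}=\binom km\binom{k+n-1}n$$

words that reduce to $\lambda^{k-m}\mu^m\zeta^n$ at $\vartheta=0$. By (3.3), $f$ takes the value $b_{\bf k}/\mathcal C_{\bf k}$ on each of them. Hence

$$\|f\|^2=\sum_{\bf k}\frac{|b_{\bf k}|^2}{\mathcal C_{\bf k}},\qquad L=2\sum_{{\bf k},{\bf k}'}\frac{\mathcal C_{\bf k}}{\mathcal C_{{\bf k}+{\bf k}'}}\,\bar b_{{\bf k}'}\,b_{{\bf k}+{\bf k}'}\,\chi^{k-m}\eta^m\xi^n .$$

The second formula gives the difference-frequency terms in $Z_1$ for every pair of original modes.

Two special cases can be compared with the literature. For one mode, $|b|^2=b_4^2/2a^2$ in the usual normalization, and (1.1) becomes the regularity condition (3.22)–(3.23) of [8]. For $G=\sum b_k\eta^k$ we get

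$$\Xi=(1-|\eta|^2)\sum_{k\ge1}\Big|\sum_{\ell\ge0}b_{k+\ell}\,\eta^\ell\Big|^2,$$

which reproduces (D.14) of [9].

We have restricted ourselves to finitely many modes, and we have not studied the convergence of infinite superpositions. The condition $R_y^2\ge C_dQ_1$ was used only for the positivity of $P$ and $\mathcal L$. It would be interesting to know whether it can be dropped.
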